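\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\sSetO}{\mathbf{sSet}^{\mathfrak O}}
\newcommand{\sStrat}{\mathbf{sStrat}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
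\newcommand{\cZ}{\mathcal Z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\cof}{cof}

\title{Refined stratified simplicial sets via horn filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Waas constructed two combinatorial simplicial model structures on stratified simplicial sets whose cofibrant objects are the refined ones. He showed that one of them is Quillen equivalent to the localization of the Joyal model structure presenting layered $\infty$-categories. We give a short proof of both results. It rests on the observation that the horns which detect fibrancy are themselves refined, so that refinement commutes with a fibrant replacement.
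\end{abstract}

\section{Introduction}

A stratified space is a space cut into pieces, its strata, which are indexed by a poset. The homotopy theory of such objects goes back to Quinn \cite{Qui88}. Much of its recent development has been guided by the stratified homotopy hypothesis \cite{AFR19}, according to which a stratified homotopy type is recorded by its $\infty$-category of exit paths. On the combinatorial side, model structures for simplicial sets stratified over a fixed poset were found by Douteau and Henriques \cite{Dou21a,Hen} and by Haine \cite{Hai18}. Waas \cite{Waa24a} allowed the poset to vary and then singled out the \emph{refined} objects, whose poset can be read off from the strata and the edges between them. His main result, which enters the topological form of the hypothesis in \cite{Waa24b}, may be summarized as follows.
\begin{quote}
Each of the two model structures over varying posets has a combinatorial simplicial right Bousfield localization whose cofibrant objects are the refined ones. For Haine's structure, this localization is Quillen equivalent to a left Bousfield localization of the Joyal model structure. The fibrant objects of the latter are the \emph{layered} quasi-categories, those in which all endomorphisms are invertible.
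\end{quote}
The underlying equivalence of $\infty$-categories is due to Barwick, Glasman and Haine \cite[2.3.8]{BGH18}. The purpose of this note is to give a simpler proof of Waas's result, including his explicit descriptions of all the classes of maps (Theorems~\ref{thm:model} and~\ref{thm:equivalence}).

The effort in \cite[\S3.2]{Waa24a} is concentrated in two places. The first is the proof that refinement preserves weak equivalences. It treats the refined poset as a derived functor, computes it with the stratified $\mathrm{Ex}^\infty$ functor of \cite{DW21}, and compares a slice of one model category with the model category over another poset. The second is the description of the cofibrations, obtained by computing pushouts of posets from generators and relations. A further analysis of such pushouts gives the simplicial axiom.

None of these steps is needed. Since horns are refined, refinement commutes with a fibrant replacement. Since it also preserves simplicial homotopies, it preserves weak equivalences. The cofibrations are then identified by a single lifting argument, and the simplicial axiom follows because refined objects are closed under colimits. We never use a description of the weak equivalences over a fixed poset, either by homotopy links or by Joyal equivalences.

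We proceed as follows. Section~\ref{sec:fixed} recalls the model structures over one poset, and Section~\ref{subsec:global} glues them. These preparations condense \cite[\S\S2.1, 3.1]{Waa24a}; the gluing method is that of \cite{CM20}, first applied to stratified spaces in \cite{Dou21b}. Section~\ref{subsec:refined} contains the new argument. There we keep Waas's plan of determining the injective maps, the cofibrations and the acyclic cofibrations of a generating set. Regarding the edges inside strata as extra structure is suggested by marked simplicial sets \cite[\S3.1]{Lur09}. The factorization in Lemma~\ref{lem:cof} is dual to one familiar from \cite{CHK85} and \cite[Appendix~A]{BF78}. Finally, Section~\ref{subsec:layered} obtains the Quillen equivalence by inspecting the unit and the counit. No result of \cite{Waa24a} is assumed.

\subsection{Conventions and notation}

\begin{notation}
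Our terminology is mostly that of \cite{Waa24a}.
\begin{itemize}
\item Posets are identified with their nerves. The left adjoint $\pos\colon\sSet\to\Pos$ of the nerve sends $K$ to the poset generated by its vertices, with $x\le y$ for every edge $x\to y$.
\item A \emph{stratified simplicial set} $\cX$ is a simplicial map $s\colon X\to P_\cX$ to a poset. With commutative squares as morphisms, these form a category $\sStrat$. It is reflective and closed under filtered colimits in the arrow category of $\sSet$, hence locally presentable. Its colimits are formed separately on simplicial sets and on posets.
\item The functor $\cX\mapsto P_\cX$ is a bifibration with fibres $\sStrat_P=\sSet_{/P}$. A map of posets $u$ acts by the adjunction $u_!\dashv u^*$ of composition and pullback.
\item The category $\sStrat$ is enriched, tensored and cotensored over $\sSet$, with mapping spaces $\Map$ and tensors $\cX\otimes K=(X\times K\to P_\cX\times\pi_0K)$. The fibre $\sStrat_P$ has mapping spaces $\Map_P$ and tensors $X\times K\to P$.
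\item The forgetful functor $\cF\colon\cX\mapsto X$ has the left adjoint $\cL\colon K\mapsto(K\to\pos K)$. We put $\Delta^{[n]}=\cL\Delta^n$ and $\partial\Delta^{[n]}=\cL\,\partial\Delta^n$. As an object of $\sStrat$, the symbol $\Delta^1$ means $\Delta^1\to[0]$.
\item A monotone map $\sigma\colon[n]\to P$ with $n\ge1$ turns $\Lambda^n_k\subset\Delta^n$ into a \emph{horn} $\Lambda^\sigma_k\subset\Delta^\sigma$ over $P$. The horn is \emph{inner} if $0<k<n$, and \emph{admissible} if $\sigma(k)$ equals $\sigma(k-1)$ or $\sigma(k+1)$.
\item For a set of maps $I$, we write $\inj(I)$ for the maps with the right lifting property against $I$, and $\cof(I)$ for those with the left lifting property against $\inj(I)$.
\end{itemize}
\end{notation}

\begin{recollection}
We use the following general facts about model categories.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M:simp} In a simplicial model category, a map $f$ of cofibrant objects is a weak equivalence if and only if $\Map(f,Z)$ is one for all fibrant $Z$, and dually. A map of bifibrant objects is a weak equivalence if and only if it is a simplicial homotopy equivalence \cite[\S\S9.5, 9.7]{Hir03}.
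\item\label{M:loc} The left Bousfield localization of a left proper combinatorial model category at a set of maps exists and is combinatorial. Its fibrant objects are the local objects \cite[Thm.~4.7]{Bar10}. A fibration between local objects remains a fibration in the localization \cite[Prop.~3.3.16]{Hir03}.
\item\label{M:rec} In a locally presentable category, let $W$ be a class of maps closed under retracts and two-out-of-three. If $I$ and $J$ are sets of maps with $\inj(I)\subset W$ and $\cof(J)=\cof(I)\cap W$, then they generate a model structure with weak equivalences $W$ \cite[Thm.~2.1.19]{Hov99}.
\item\label{M:quillen} An adjunction is Quillen if the left adjoint preserves cofibrations and the right adjoint preserves fibrations between fibrant objects \cite[Prop.~7.15]{JT07}.
\end{enumerate}
\end{recollection}

\section{Models over one poset}\label{sec:fixed}
\subsection{Two model structures and their horns}

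\begin{recollection}
For every poset $P$, the category $\sStrat_P$ carries two simplicial model structures whose cofibrations are the monomorphisms.
\begin{itemize}
\item In the \emph{Douteau--Henriques} structure $\sStrat_P^\fd$, the admissible horn inclusions generate the acyclic cofibrations \cite[Thms.~2.14, 3.4]{Dou21a}.
\item The \emph{Joyal--Kan} structure $\sStrat_P^\fc$ is a left Bousfield localization of the sliced Joyal model structure. An object $\cX$ is fibrant if and only if $X$ is a quasi-category and $s$ is conservative \cite[Thm.~0.2.2]{Hai18}.
\end{itemize}
\end{recollection}

We treat both cases at once. Let $\fm\in\{\fd,\fc\}$. A \emph{$\fd$-horn} is an admissible horn, and a \emph{$\fc$-horn} is a horn that is admissible or inner.

\begin{lemma}\label{lem:fixed}
An object of $\sStrat_P^\fm$ is fibrant if and only if it has fillers for all $\fm$-horns. The $\fm$-horn inclusions are acyclic cofibrations. For every map of posets $u\colon P\to Q$, the functor $u_!\colon\sStrat_P^\fm\to\sStrat_Q^\fm$ is left Quillen.
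\end{lemma}

\begin{proof}
The first two claims need proof only for $\fm=\fc$. If $\cX$ fills all $\fc$-horns, then $X$ is a quasi-category and the fibres of $s$ are Kan complexes, so $s$ is conservative. Conversely, let $\cX$ be fibrant. Admissible horns of dimension one are filled by degenerate edges. In higher dimensions a horn contains every vertex, so any filler in $X$ lies over $P$. Inner horns have fillers in $X$. An admissible outer horn has its initial, respectively final, edge invertible in $X$, so it has a filler by Joyal's lifting theorem \cite[Prop.~1.2.4.3]{Lur09}.

In particular $\fc$-fibrant objects are $\fd$-fibrant. By \ref{M:simp}, admissible horn inclusions are therefore Joyal--Kan equivalences. Inner horn inclusions are even Joyal equivalences.

Finally, $u_!$ preserves monomorphisms and $\fm$-horns, so $u^*$ preserves fibrant objects. Since $\Map_Q(u_!\cA,\cZ)\cong\Map_P(\cA,u^*\cZ)$, it follows from \ref{M:simp} that $u_!$ preserves weak equivalences.
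\end{proof}

\section{Models over arbitrary posets}
\subsection{Gluing the fibres}\label{subsec:global}

Let $J_\fm$ be the set of $\fm$-horn inclusions $\Lambda^\sigma_k\hookrightarrow\Delta^\sigma$ for which $\sigma$ is a \emph{surjection} $[n]\to[d]$, with $n\geq 1$ and $d\geq 0$ arbitrary.

\begin{proposition}\label{prop:global}
There is a combinatorial simplicial model structure $\sStrat^\fm$ on $\sStrat$ in which a map $\cX\to\cY$ over $u\colon P_\cX\to P_\cY$ is
\begin{itemize}
\item a cofibration if and only if $X\to Y$ is a monomorphism;
\item a weak equivalence if and only if $u$ is invertible and $u_!\cX\to\cY$ is one in $\sStrat^\fm_{P_\cY}$;
\item a fibration if and only if $\cX\to u^*\cY$ is one in $\sStrat^\fm_{P_\cX}$.
\end{itemize}
The set $J_\fm$ consists of acyclic cofibrations, and $\cX$ is fibrant if and only if $(\cX\to *)\in\inj(J_\fm)$.
\end{proposition}

\begin{proof}
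Consider any bifibration whose fibres are model categories and whose functors $u_!$ are left Quillen. Its total category has a model structure with weak equivalences and fibrations as above, and with cofibrations the maps for which $u_!\cX\to\cY$ is a cofibration. This is the main theorem of \cite{CM20} for the trivial model structure on the base. It applies here by Lemma~\ref{lem:fixed}.

The $\fm$-horn inclusions over $P_\cX$ are exactly the maps $w_!j$ with $j\in J_\fm$ and $w\colon[d]\to P_\cX$. Hence $\cX\to\cY$ lies in $\inj(J_\fm)$ if and only if $\cX\to u^*\cY$ lifts against all $\fm$-horns over $P_\cX$. Together with Lemma~\ref{lem:fixed} this gives the last assertion. It also shows that $J_\fd$ generates the acyclic cofibrations of $\sStrat^\fd$.

For the simplicial axiom, let $i\colon\cA\to\cB$ be a cofibration over $u$, and let $k\colon K\to\Delta^n$ be a boundary or horn inclusion. The pushout product $i\boxtimes k$ is a monomorphism on simplicial sets. If $i$ or $k$ is acyclic, then $u$ is invertible or $K$ is connected, so the source of $i\boxtimes k$ has poset $P_\cB$. Thus $i\boxtimes k$ is the pushout product of $u_!\cA\to\cB$ with $k$ in $\sStrat^\fm_{P_\cB}$, and is acyclic.

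A map is an acyclic fibration if and only if it is invertible on posets and a trivial fibration on simplicial sets. So the cofibrations are generated by the maps $\partial\Delta^{[n]}\to\Delta^{[n]}$ together with $\emptyset\to[0]$ and $[0]\sqcup[0]\to[1]$, the last two being maps of posets stratifying the empty simplicial set. Therefore $\sStrat^\fd$ is combinatorial. It is left proper because all objects are cofibrant.

Now localize $\sStrat^\fd$ at $J_\fc$. For a local object $\cZ$ and $j\in J_\fc$, the map $\Map(j,\cZ)$ is a trivial fibration, hence surjective on vertices. So $\cZ$ is fibrant in $\sStrat^\fc$. Conversely, fibrant objects of $\sStrat^\fc$ are local, since $J_\fc$ consists of acyclic cofibrations of this simplicial model category. By \ref{M:simp} the localization equals $\sStrat^\fc$, which is thus combinatorial by \ref{M:loc}.
\end{proof}

\subsection{Refinement and the refined model structures}\label{subsec:refined}

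\begin{construction}\label{con:refinement}
An edge $x\to y$ of $\cX$ is a \emph{stratum edge} if $s(x)=s(y)$. Let $\preceq$ be the smallest preorder on the vertices of $X$ such that $x\preceq y$ for every edge $x\to y$, and also $y\preceq x$ for every stratum edge $x\to y$. Its poset quotient is the \emph{refined poset} $P^\fr_\cX$, and
\[
\cX^\fr=(X\to P^\fr_\cX)
\]
is the \emph{refinement} of $\cX$. It depends only on $X$ and the set of stratum edges. As $s$ is monotone for $\preceq$, there is a natural \emph{refinement morphism} $\cX^\fr\to\cX$ which is the identity on $X$. We call $\cX$ \emph{refined} if this morphism is invertible.
\end{construction}

\begin{lemma}\label{lem:basic}
Refinement has the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{B:strict} The map $P^\fr_\cX\to P_\cX$ preserves strict inequalities. In particular, $\cX^\fr$ has the same stratum edges as $\cX$, and is refined.
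\item\label{B:univ} Maps $\cX^\fr\to\cY$ correspond bijectively to simplicial maps $X\to Y$ preserving stratum edges. Hence $(-)^\fr$ is a coreflection onto the refined objects, and these are closed under colimits. A map $f$ has the right lifting property against a map of refined objects if and only if $f^\fr$ does.
\item\label{B:simp} We have $(\cX\otimes\Delta^n)^\fr=\cX^\fr\otimes\Delta^n$. Hence refinement preserves simplicial homotopies, and $\cA\otimes K$ is refined whenever $\cA$ is.
\item\label{B:horns} The objects $\Delta^1$ and $\cL K$, and the sources and targets of the maps in $J_\fm$, are refined.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{B:strict} If $x\preceq y$ and $s(x)=s(y)$, then $s$ is constant along any chain of generating relations from $x$ to $y$. Such a chain uses only stratum edges, so $y\preceq x$.

\ref{B:univ} A simplicial map $X\to Y$ preserves stratum edges exactly when $X\to Y\to P_\cY$ factors through $P^\fr_\cX$, and this factorization is unique. By \ref{B:strict}, it follows that maps $\cA\to\cY^\fr$ and $\cA\to\cY$ correspond bijectively for refined $\cA$. The remaining claims are consequences of this bijection.

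\ref{B:simp} Each edge $(x,0)\to(x,i)$ is a stratum edge, and an edge of $X\times\Delta^n$ is a stratum edge exactly when its projection to $X$ is. So the preorder of $\cX\otimes\Delta^n$ is pulled back from that of $\cX$. The object $\cA\otimes K$ is a colimit of objects $\cA\otimes\Delta^n$.

\ref{B:horns} Let $\sigma\colon[n]\to[d]$ be surjective. The edges $i\to i+1$ of $\Delta^\sigma$ already force $i\preceq j$ whenever $\sigma(i)\le\sigma(j)$. So every subcomplex containing them is refined as an object over $[d]$. This covers $\Delta^\sigma$, the horns with $n\ge3$, and the inner horn with $n=2$. An admissible horn with $n=1$ is a point over $[0]$. In an admissible $\Lambda^\sigma_0$ with $n=2$, the vertices $0$ and $1$ are equivalent, so the edge $0\to2$ imposes the same relations as the missing edge $1\to2$. The case of $\Lambda^\sigma_2$ is dual. Finally, $\cL K$ is a colimit of objects $\Delta^{[n]}$.
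\end{proof}

The following proposition is the homotopical core of the argument.

\begin{proposition}\label{prop:key}
Refinement preserves the weak equivalences of $\sStrat^\fm$.
\end{proposition}

\begin{proof}
Let $R$ be the fibrant replacement functor given by the small object argument for $J_\fm$. The object $R(\cX^\fr)$ is built from refined objects by colimits, so it is refined. Define $T\cX$ by the pushout
\[
\begin{tikzcd}
\cX^\fr \arrow[r,"\sim"] \arrow[d] & R(\cX^\fr) \arrow[d]\\
\cX \arrow[r,"\sim"] & T\cX ,
\end{tikzcd}
\]
whose horizontal maps are acyclic cofibrations. The right vertical map is the identity on simplicial sets. On posets it is $P^\fr_\cX\to P_\cX$, which preserves strict inequalities. Its source and target therefore have the same stratum edges, and we get a natural identification
\[
(T\cX)^\fr=R(\cX^\fr).
\]
Fibrancy is a lifting property against $J_\fm$, so it depends only on the refinement by Lemma~\ref{lem:basic}\ref{B:univ} and~\ref{B:horns}. Hence $T\cX$ is fibrant.

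Now let $f$ be a weak equivalence. Then $Tf$ is a weak equivalence of bifibrant objects, and so a simplicial homotopy equivalence. By Lemma~\ref{lem:basic}\ref{B:simp}, so is $(Tf)^\fr=R(f^\fr)$. Thus $f^\fr$ is a weak equivalence.
\end{proof}

\begin{remark}
In \cite{Waa24a} the refined poset is introduced as the right derived functor of $\cX\mapsto\pos X$. This agrees with Construction~\ref{con:refinement}. Indeed, $\cX\mapsto P^\fr_\cX$ inverts weak equivalences by Proposition~\ref{prop:key}. It equals $\pos X$ on fibrant objects, where every stratum edge has a companion in the opposite direction.
\end{remark}

\begin{theorem}[Waas]\label{thm:model}
For $\fm\in\{\fd,\fc\}$, the right Bousfield localization $\sStrat^{\fm,\fr}$ of $\sStrat^\fm$ at the class $S$ of refinement morphisms exists. It is combinatorial and simplicial, and has the following description.
\begin{enumerate}[label=(\roman*)]
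\item\label{T:cof} The cofibrations are generated by
\[
I=\{\partial\Delta^{[n]}\to\Delta^{[n]}\mid n\ge0\}\cup\{\partial\Delta^{[1]}\to\Delta^1\}.
\]
They are the maps $f\colon\cA\to\cB$ that are monomorphisms on simplicial sets and for which
\begin{equation}\label{eq:square}
\begin{tikzcd}
\cA^\fr \arrow[r,"f^\fr"] \arrow[d] & \cB^\fr \arrow[d]\\
\cA \arrow[r,"f"] & \cB
\end{tikzcd}
\end{equation}
is a pushout. In particular, an object is cofibrant if and only if it is refined.
\item\label{T:we} A map $f$ is a weak equivalence if and only if $f^\fr$ is one in $\sStrat^\fm$.
\item\label{T:af} A map $f$ is an acyclic fibration if and only if $f^\fr$ is one in $\sStrat^\fm$. Equivalently, $f$ is invertible on refined posets and a trivial fibration on simplicial sets.
\item The fibrations and the acyclic cofibrations are those of $\sStrat^\fm$.
\end{enumerate}
\end{theorem}

\begin{proof}
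We use the word \emph{old} for the classes of $\sStrat^\fm$. Let $W$ be the class in \ref{T:we}. It is closed under retracts and two-out-of-three. Lemmas~\ref{lem:inj} and~\ref{lem:cof} below, which do not depend on this theorem, show that $\inj(I)$ and $\cof(I)$ are the classes described in \ref{T:af} and~\ref{T:cof}. In particular $\inj(I)\subset W$.

If $f\in\cof(I)\cap W$, then $f$ is a pushout of the old acyclic cofibration $f^\fr$, and so is one itself. Conversely, let $f$ be an old acyclic cofibration. Then $f\in W$ by Proposition~\ref{prop:key}. In \eqref{eq:square}, the horizontal maps are invertible on posets and the vertical maps are invertible on simplicial sets. So the square is a pushout and $f\in\cof(I)$. Now \ref{M:rec}, applied to $I$ and a generating set of old acyclic cofibrations, gives a combinatorial model structure satisfying (i)--(iv).

The pushout product of a map in $I$ with a monomorphism of simplicial sets is an old cofibration between refined objects, by Lemma~\ref{lem:basic}. It therefore lies in $\cof(I)$. The acyclic cases of the simplicial axiom are inherited from $\sStrat^\fm$, since every new cofibration is an old one and the acyclic cofibrations agree.

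It remains to identify $W$ with the class of $S$-colocal equivalences. Every $f\in W$ is such an equivalence, by two-out-of-three in \eqref{eq:square}. For refined $\cA$, the derived mapping space $\Map(\cA,R-)$ is the same in the old and the new structure. Since $S\subset W$, refined objects are thus $S$-colocal. So an $S$-colocal equivalence induces an equivalence on $\Map(\cA,R-)$ for all new cofibrant $\cA$, and lies in $W$ by \ref{M:simp}.
\end{proof}

We now supply the two lemmas. Recall that $I$ consists of old cofibrations between refined objects.

\begin{lemma}\label{lem:inj}
A map $f\colon\cX\to\cY$ lies in $\inj(I)$ if and only if $f^\fr$ is an old acyclic fibration.
\end{lemma}

\begin{proof}
If $f^\fr$ is an old acyclic fibration, then it lies in $\inj(I)$, and so does $f$ by Lemma~\ref{lem:basic}\ref{B:univ}. Conversely, let $f\in\inj(I)$. By adjunction $X\to Y$ is a trivial fibration, so it has a section $g$. Lifting against $\partial\Delta^{[1]}\to\Delta^1$ shows that vertices $x,x'$ are joined by a stratum edge whenever $f(x),f(x')$ are. Applied to $g(y),g(y')$, this shows that $g$ preserves stratum edges. Hence $g$ induces a section of $P^\fr_\cX\to P^\fr_\cY$. Applied to $x$ and $gf(x)$, whose images are joined by a degenerate edge, it shows that this section is also a retraction.
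\end{proof}

\begin{lemma}\label{lem:cof}
A map $f\colon\cA\to\cB$ lies in $\cof(I)$ if and only if it is an old cofibration and \eqref{eq:square} is a pushout.
\end{lemma}

\begin{proof}
If $f$ is an old cofibration, so is $f^\fr$. By Lemmas~\ref{lem:inj} and~\ref{lem:basic}\ref{B:univ}, every map in $\inj(I)$ then lifts against $f^\fr$. So $f^\fr$ and all its pushouts lie in $\cof(I)$.

Conversely, let $f\in\cof(I)$. It is an old cofibration because the maps in $I$ are. Factor it as
\[
\cA\xrightarrow{\;i\;}\cC=\cA\sqcup_{\cA^\fr}\cB^\fr\xrightarrow{\;q\;}\cB .
\]
The maps $\cB^\fr\to\cC\to\cB$ are the identity on $B$, and the two outer objects have the same stratum edges. So $\cC$ has these stratum edges too, $q^\fr$ is invertible, and $q\in\inj(I)$. Lifting $f$ against $q$ gives $t\colon\cB\to\cC$ with $qt=1$ and $tf=i$. The map $tq$ agrees with the identity of $\cC$ on $\cA$. It also does so on $\cB^\fr$, because it is the identity on $B$ and maps out of $\cB^\fr$ are determined by their simplicial maps. Hence $tq=1$ and $q$ is invertible.
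\end{proof}

\subsection{Comparison with layered \texorpdfstring{$\infty$}{infinity}-categories}\label{subsec:layered}

\begin{construction}
Let $S^1=\Delta^1/\partial\Delta^1$. Let $\Lambda^2_0\to S^1$ send the edge $0\to1$ to the loop and the edge $0\to2$ to the degenerate edge. Pushing out $\Lambda^2_0\subset\Delta^2$ along this map gives an anodyne inclusion $l\colon S^1\to E$ of simplicial sets with one vertex. Thus $E$ is $\Delta^2$ with the edge $0\to2$ collapsed and the vertices $0$ and $1$ identified. Following \cite{Waa24a}, let $\sSetO$ be the left Bousfield localization of the Joyal model structure at $l$. It exists by \ref{M:loc}.
\end{construction}

\begin{proposition}\label{prop:layered}
The fibrant objects of $\sSetO$ are the layered quasi-categories.
\end{proposition}

\begin{proof}
Write $(-)^\simeq$ for the maximal Kan complex in a quasi-category. A quasi-category $X$ is local exactly when $\Fun(E,X)^\simeq\to\Fun(S^1,X)^\simeq$ is a weak equivalence. If so, surjectivity on $\pi_0$ shows that every endomorphism in the homotopy category of $X$ is conjugate to one with a left inverse, and so has a left inverse itself. That left inverse is an endomorphism and has a left inverse in turn. Hence $X$ is layered.

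Conversely, let $X$ be layered and let $K$ have one vertex. Every map $K\to X$ lands in $X^\simeq$. Invertibility of natural transformations is detected on objects \cite[Cor.~3.5.12]{Cis19}, so $\Fun(K,X)^\simeq=\Fun(K,X^\simeq)$. Since $l$ is anodyne and $X^\simeq$ is a Kan complex, $X$ is local.
\end{proof}

\begin{theorem}[Waas]\label{thm:equivalence}
The adjunction $\cL\colon\sSetO\rightleftarrows\sStrat^{\fc,\fr}\colon\cF$ is a Quillen equivalence.
\end{theorem}

\begin{proof}
An invertible edge is always a stratum edge. So $\cY$ is fibrant if and only if $Y$ is a quasi-category whose invertible edges are exactly the stratum edges. In that case $Y$ is layered, since endomorphisms are stratum edges. Conversely, let $X$ be a layered quasi-category. An edge $x\to y$ is a stratum edge of $\cL X$ exactly when there is a morphism $y\to x$. Both composites are then invertible, and hence so is the edge. Thus $\cL X$ is fibrant.

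The functor $\cL$ sends boundary inclusions into $I$, so it preserves cofibrations. Let $p$ be a fibration between fibrant objects of $\sStrat^{\fc,\fr}$. It lifts against $J_\fc$, which contains the images under $\cL$ of the inner horn inclusions, as well as $\{0\}\to\Delta^1$ over $[0]$. Hence $\cF p$ is an inner fibration of quasi-categories along which invertible edges lift to invertible edges. Such a map is a Joyal fibration \cite[Cor.~2.4.6.5]{Lur09}. Its source and target are layered, so it is a fibration in $\sSetO$ by Proposition~\ref{prop:layered} and \ref{M:loc}. By \ref{M:quillen}, the adjunction is Quillen.

For bifibrant $X\in\sSetO$, the object $\cL X$ is fibrant, so the derived unit at $X$ is the identity $X\to\cF\cL X$. For fibrant $\cY$, the simplicial set $Y$ is cofibrant, so the derived counit at $\cY$ is $\cL Y\to\cY$. Here $\cL Y$ is refined and has the same stratum edges as $\cY$, namely the invertible ones. The counit is therefore the refinement morphism $\cY^\fr\to\cY$, which is a weak equivalence.
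\end{proof}

\begin{thebibliography}{Waa24b}
\small
\bibitem[AFR19]{AFR19} D.~Ayala, J.~Francis, N.~Rozenblyum, \emph{A stratified homotopy hypothesis}, J. Eur. Math. Soc. 21 (2019).
\bibitem[Bar10]{Bar10} C.~Barwick, \emph{On left and right model categories and left and right Bousfield localizations}, Homology Homotopy Appl. 12 (2010).
\bibitem[BF78]{BF78} A.~K.~Bousfield, E.~M.~Friedlander, \emph{Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. 658, Springer, 1978.
\bibitem[BGH18]{BGH18} C.~Barwick, S.~Glasman, P.~Haine, \emph{Exodromy}, arXiv:1807.03281.
\bibitem[CHK85]{CHK85} C.~Cassidy, M.~H\'ebert, G.~M.~Kelly, \emph{Reflective subcategories, localizations and factorization systems}, J. Austral. Math. Soc. Ser. A 38 (1985).
\bibitem[Cis19]{Cis19} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.
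\bibitem[CM20]{CM20} P.~Cagne, P.-A.~Melli\`es, \emph{On bifibrations of model categories}, Adv. Math. 370 (2020); arXiv:1709.10484.
\bibitem[Dou21a]{Dou21a} S.~Douteau, \emph{A simplicial approach to stratified homotopy theory}, Trans. Amer. Math. Soc. 374 (2021); arXiv:1801.04797.
\bibitem[Dou21b]{Dou21b} S.~Douteau, \emph{Homotopy theory of stratified spaces}, Algebr. Geom. Topol. 21 (2021); arXiv:1911.04921.
\bibitem[DW21]{DW21} S.~Douteau, L.~Waas, \emph{From homotopy links to stratified homotopy theories}, arXiv:2112.02394.
\bibitem[Hai18]{Hai18} P.~J.~Haine, \emph{On the homotopy theory of stratified spaces}, arXiv:1811.01119.
\bibitem[Hen]{Hen} A.~Henriques, \emph{A model category for stratified spaces}, unpublished note.
\bibitem[Hir03]{Hir03} P.~S.~Hirschhorn, \emph{Model categories and their localizations}, Amer. Math. Soc., 2003.
\bibitem[Hov99]{Hov99} M.~Hovey, \emph{Model categories}, Amer. Math. Soc., 1999.
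\bibitem[JT07]{JT07} A.~Joyal, M.~Tierney, \emph{Quasi-categories vs Segal spaces}, Contemp. Math. 431 (2007).
\bibitem[Lur09]{Lur09} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.
\bibitem[Qui88]{Qui88} F.~Quinn, \emph{Homotopically stratified sets}, J. Amer. Math. Soc. 1 (1988).
\bibitem[Waa24a]{Waa24a} L.~Waas, \emph{Combinatorial models for stratified homotopy theory}, arXiv:2403.06280.
\bibitem[Waa24b]{Waa24b} L.~Waas, \emph{Presenting the topological stratified homotopy hypothesis}, arXiv:2403.07686.
\end{thebibliography}

\end{document}
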